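# A short proof of subgeometric convergence in Wasserstein distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Durmus, Fort and Moulines on subgeometric convergence of Markov chains in Wasserstein distance. It rests on two one-step inequalities for the coupled chain and uses no return times. A single Cesàro limit then gives both the invariant measure and the rate. We obtain one explicit bound that contains both estimates of the original theorem, under one hypothesis fewer.

## 1. Statement and earlier work

### Setting

Let $(E,d)$ be a complete separable metric space with $d\le 1$. For probability measures $\mu,\nu$ on $E$, let $W(\mu,\nu)$ be the infimum of $\lambda(d)$ over all couplings $\lambda$ of $\mu$ and $\nu$. Here $\lambda(f)$ denotes the integral of $f$. Apart from basic measure-theoretic probability, the only result we quote is that $W$ is a complete metric on the probability measures on $E$ [11, Theorem 6.18].

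Let $P$ be a Markov kernel on $E$. Let $Q$ be a coupling kernel for $P$, that is, a Markov kernel on $E^2$ such that $Q((x,y),\cdot)$ has marginals $P(x,\cdot)$ and $P(y,\cdot)$.

Let $\phi:[0,\infty)\to[0,\infty)$ be concave, increasing, and $C^1$ on $[1,\infty)$, with $\phi(v)\to\infty$ and $\phi'(v)\to0$ as $v\to\infty$. Put
$$H(v)=\int_1^v\frac{du}{\phi(u)},\qquad R=H^{-1}:[0,\infty)\to[1,\infty).$$

Let $V:E\to[1,\infty)$ be measurable, and put $U(x,y)=V(x)+V(y)$, so that $QU(x,y)=PV(x)+PV(y)$. The hypotheses are that, for some Borel set $\Delta\subset E^2$, integer $\ell\ge1$ and constants $\epsilon,b>0$,
$$Qd\le d\ \text{ on }E^2,\qquad Q^\ell d\le(1-\epsilon)d\ \text{ on }\Delta, \tag{C}$$
$$QU\le U-\phi(U)+b\mathbf 1_\Delta . \tag{D}$$

The following is the main theorem of Durmus, Fort and Moulines.

**Theorem A** ([6, Corollary 2 and Theorem 3]). *Assume (C), (D) and $\sup_\Delta U<\infty$. Then $P$ has a unique invariant probability measure $\pi$, and $\pi(\phi\circ V)<\infty$. Moreover:*

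*(i) There are constants $C_1,C_2,C_3$ such that, for all $x\in E$ and $n\ge1$, with $\beta=-\log(1-\epsilon)$,*
$$W(\delta_xP^n,\pi)\le \frac{C_1V(x)}{R(n/2)}+\frac{C_2}{\phi(R(n/2))}+\frac{C_3}{R\big(\beta n/\{2(\log R(n)+\beta)\}\big)}.$$

*(ii) For each $\delta\in(0,1)$ there is a constant $C_\delta$ such that, for all $x\in E$ and $n\ge1$,*
$$W(\delta_xP^n,\pi)\le \frac{C_\delta V(x)}{\phi(R(n)^\delta)}.$$

### Earlier work

For irreducible aperiodic chains, Douc, Fort, Moulines and Soulier [4] obtained the rate $1/\phi(R(n))$ in total variation. Cañizo and Mischler [3] gave simple proofs of subgeometric Harris theorems in weighted total variation norms. These results do not cover Theorem A, under whose hypotheses convergence in total variation can fail.

In Wasserstein distance, Hairer, Mattingly and Scheutzow [7] treated the geometric case. Butkovsky [1] treated the subgeometric case with $\ell=1$ and $\Delta$ a sublevel set of $U$. Using an auxiliary semimetric, he obtained the rate $\phi(R(C n))^{-\delta}$ for every $\delta<1$ and some $C>0$. Kulik's version [9, Theorem 4.5.2], as stated in [2, Proposition 2.1], has the same rate. These rates are weaker than those of Theorem A.

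Theorem A is the strongest result I know under (C) and (D). The only method I know of in the literature that proves it at full strength is that of [6], which estimates moments of the successive return times to $\Delta$. For a textbook account of the coupling approach, see [5, Chapter 20].

### What is new

The main contribution is the proof in Section 2. It yields the following stronger statement.

**Theorem 1.** *Assume (C) and (D), and set*
$$c=\frac b{\phi(1)},\qquad \alpha=\frac{\epsilon}{\ell(1+c)}.$$
*Then $P$ has a unique invariant probability measure $\pi$, and $\pi(\phi\circ V)\le b$. For all $x\in E$, all integers $n\ge0$ and all real $t\ge0$,*
$$W(\delta_xP^n,\pi)\le\frac{V(x)}{R(t)}+\frac{2b}{\phi(R(t))}+e^{-\alpha(n-\ell-t)}. \tag{1}$$

Taking $t=\delta n$ gives both parts of Theorem A, with $C_1=1$ and $C_3=0$, and without assuming $\sup_\Delta U<\infty$.

Section 3 contains two complements, neither of which is needed for Theorem A. The first is the full rate $1/\phi(R(n))$ whenever $\phi(v)=O(v/\log v)$. The second is a short proof of the more general existence criterion [6, Theorem 1].

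## 2. The proof

### Preliminaries

Since $\phi$ is concave, nonnegative and unbounded, it is positive on $(0,\infty)$ and $\phi(v)/v$ is nonincreasing. This ratio tends to $0$ because $\phi'$ does. The function $H$ is concave, $R(0)=1$, and $R'=\phi(R)$. We use three consequences.

**(a)** For $t,m\ge0$ we have $R(t+m)\ge R(t)+m\,\phi(R(t))$, since $R'$ is increasing.

**(b)** The derivative $(\log R)'=\phi(R)/R$ decreases to $0$. Hence $\log R(t)=o(t)$, and $R(\delta t)\ge R(t)^\delta$ for $0<\delta<1$.

**(c)** For $s\ge0$, the function $F(v)=R(H(v)+s)$ is concave on $[1,\infty)$. Indeed, $F(v)\ge v$ and $F'(v)=\phi(F(v))/\phi(v)$, so
$$F''(v)=\frac{\phi(F(v))}{\phi(v)^2}\big(\phi'(F(v))-\phi'(v)\big)\le0 .$$

If $\lambda$ couples $\mu$ and $\nu$, then $\lambda Q^n$ couples $\mu P^n$ and $\nu P^n$. Therefore
$$W(\mu P^n,\nu P^n)\le\lambda(Q^nd). \tag{2}$$
In particular, by (C), the map $\mu\mapsto\mu P$ is $1$-Lipschitz for $W$.

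Let $(Z_k)$ be the Markov chain with kernel $Q$ started at $(x,y)$, with natural filtration $(\mathcal F_k)$. Count its visits to $\Delta$ by
$$I_k=\mathbf 1_\Delta(Z_k),\qquad N_k=I_0+\dots+I_{k-1},\qquad N_0=0.$$
Note that $N_{k+1}$ is $\mathcal F_k$-measurable.

### Step 1. Many visits make the distance small

Put $\gamma=\epsilon/\ell$ and
$$\bar d=\frac1\ell\big(d+Qd+\dots+Q^{\ell-1}d\big).$$
The sequence $Q^kd$ is nonincreasing, so $Q^\ell d\le\bar d\le d\le1$. By telescoping and (C),
$$Q\bar d=\bar d-\frac{d-Q^\ell d}{\ell}\le\bar d-\gamma\, d\,\mathbf 1_\Delta\le e^{-\gamma\mathbf 1_\Delta}\,\bar d .$$
Thus $e^{\gamma N_k}\bar d(Z_k)$ is a supermartingale, and its expectation is at most $1$. Splitting according to whether $N_j>m$, we get, for every integer $j\ge0$ and real $m\ge0$,
$$Q^{j+\ell}d(x,y)\le\mathbb E\,\bar d(Z_j)\le e^{-\gamma m}+\mathbb P(N_j\le m). \tag{3}$$

### Step 2. Few visits are unlikely

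By concavity of $H$ and (D),
$$H(QU)\le H(U)+\frac{QU-U}{\phi(U)}\le H(U)-1+c\mathbf 1_\Delta . \tag{4}$$
This suggests a clock that advances by $1$ at each step and is set back by $c$ at each visit to $\Delta$. Since (c) requires $s\ge0$, we take its positive part:
$$s_k=\max(k-cN_k,\,0),\qquad M_k=R\big(H(U(Z_k))+s_k\big).$$
We claim that
$$\mathbb E[M_{k+1}\mid\mathcal F_k]\le M_k+bI_k. \tag{5}$$
The variable $s_{k+1}$ is $\mathcal F_k$-measurable, so we may distinguish two cases.

* On $\{s_{k+1}=0\}$, the left side of (5) equals $QU(Z_k)$, which is at most $U(Z_k)+bI_k\le M_k+bI_k$.
* On $\{s_{k+1}>0\}$, we have $s_{k+1}\le s_k+1-cI_k$. By (c), Jensen's inequality and (4),
$$\mathbb E[M_{k+1}\mid\mathcal F_k]\le R\big(H(QU(Z_k))+s_{k+1}\big)\le R\big(H(U(Z_k))+s_k\big)=M_k .$$

This proves (5). Integrating (5) over the $\mathcal F_k$-measurable event $\{N_{k+1}\le m\}\subset\{N_k\le m\}$ gives
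$$\mathbb E[M_{k+1};N_{k+1}\le m]\le\mathbb E[M_k;N_k\le m]+b\,\mathbb E[I_k;N_{k+1}\le m].$$
Now $\sum_kI_k\mathbf 1\{N_{k+1}\le m\}\le m$, because this sum counts only the first $\lfloor m\rfloor$ visits. Hence
$$\mathbb E[M_j;N_j\le m]\le M_0+bm. \tag{6}$$
Here $M_0=U(x,y)$. If $j\ge cm$, then $M_j\ge R(j-cm)$ on $\{N_j\le m\}$, and so
$$\mathbb P(N_j\le m)\le\frac{U(x,y)+bm}{R(j-cm)}. \tag{7}$$

### Step 3. Two starting points

Suppose $n\ge \ell+t$. Take $j=n-\ell$ and $m=(j-t)/(1+c)$, so that $j-cm=t+m$ and $\gamma m=\alpha(n-\ell-t)$. By (3), (7) and (a),
$$Q^nd(x,y)\le\frac{V(x)+V(y)}{R(t)}+\frac b{\phi(R(t))}+e^{-\alpha(n-\ell-t)} .$$
This also holds for $n<\ell+t$, since $Q^nd\le1$.

We may replace $V(y)/R(t)$ by $\phi(V(y))/\phi(R(t))$ in this bound. If $V(y)\le R(t)$, the new ratio is at least the old one, because $\phi(v)/v$ is nonincreasing. Otherwise the new ratio is at least $1$. Thus, for all $n\ge0$ and $t\ge0$,
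$$Q^nd(x,y)\le\frac{V(x)}{R(t)}+\frac{b+\phi(V(y))}{\phi(R(t))}+e^{-\alpha(n-\ell-t)} . \tag{8}$$

### Step 4. The invariant measure and the rate

On the diagonal of $E^2$, condition (D) gives
$$\phi(V)\le\phi(2V)\le b+2(V-PV). \tag{9}$$
In particular $PV\le V+b/2$, so each $P^iV$ is finite.

Fix $x_0\in E$ and let $\mu_k=\frac1k\sum_{i=0}^{k-1}\delta_{x_0}P^i$. Then
$$\mu_k(\phi\circ V)\le b+\frac{2V(x_0)}k,\qquad W(\mu_kP^n,\mu_k)\le\frac nk .$$
The first bound follows by telescoping (9). The second holds because $d\le1$ and the two averages share all but at most $n$ of their $k$ terms.

Let $B(x,n,t)$ denote the right side of (1). Apply (2) with $\lambda=\delta_x\otimes\mu_k$, and then use (8) and the triangle inequality. This gives
$$\limsup_{k\to\infty}W(\delta_xP^n,\mu_k)\le B(x,n,t). \tag{10}$$
Hence $\limsup_{i,k\to\infty}W(\mu_i,\mu_k)\le2B(x,n,n/2)$, which tends to $0$ as $n\to\infty$. So $(\mu_k)$ is a Cauchy sequence. Call its limit $\pi$. Then (10) is exactly (1).

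*Invariance.* By (1) with $t=n/2$, we have $\delta_xP^n\to\pi$. Since $\mu\mapsto\mu P$ is continuous, $\pi P=\pi$.

*Uniqueness.* By (8) with $t=n/2$, we have $Q^nd\to0$ pointwise. If $\pi'$ is also invariant, (2) and dominated convergence give $W(\pi,\pi')\le(\pi\otimes\pi')(Q^nd)\to0$.

*The moment bound.* Let $g_L=\min(V,L)-\min(PV,L)$, so that $g_L\ge-b/2$. Since $P(\min(V,L))\le\min(PV,L)$, invariance gives $\pi(g_L)\le0$. Letting $L\to\infty$, Fatou's lemma gives $\pi(V-PV)\le0$. By (9), $\pi(\phi\circ V)\le b$.

This proves Theorem 1. ∎

### Deduction of Theorem A

Fix $\delta\in(0,1)$. By (b), $\phi(R(\delta n))\le\phi(1)R(n)=e^{o(n)}$. Therefore
$$K_\delta=\sup_{n\ge0}\ \phi(R(\delta n))\,e^{-\alpha((1-\delta)n-\ell)}$$
is finite. With $t=\delta n$, inequality (1) gives
$$W(\delta_xP^n,\pi)\le\frac{V(x)}{R(\delta n)}+\frac{2b+K_\delta}{\phi(R(\delta n))}.$$
For $\delta=1/2$ this is (i), with $C_1=1$, $C_2=2b+K_{1/2}$ and $C_3=0$.

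For (ii), use $V\ge1$, the bound $1/v\le\phi(1)/\phi(v)$ for $v\ge1$, and $R(\delta n)\ge R(n)^\delta$. These give (ii) with $C_\delta=\phi(1)+2b+K_\delta$. ∎

## 3. Two complements

### The total variation rate

**Corollary 2.** *Assume (C), (D), and $\phi(v)\le Kv/(1+\log v)$ for some $K$ and all $v\ge1$. Then there is a constant $C$ such that, for all $x\in E$ and $n\ge0$,*
$$W(\delta_xP^n,\pi)\le C\left(\frac{V(x)}{R(n)}+\frac1{\phi(R(n))}\right).$$

*Proof.* Since $W\le1$, it suffices to treat large $n$. Take $t=n-\ell-\alpha^{-1}\log R(n)$, so that the last term of (1) equals $1/R(n)$. By (b), $t\ge n/2$ for large $n$, and then
$$\log\frac{R(n)}{R(t)}\le(n-t)\,\frac{\phi(R(n/2))}{R(n/2)}\le K\,\frac{\ell+\alpha^{-1}\log R(n)}{1+\frac12\log R(n)} .$$
The right side is bounded in $n$. So $R(n)/R(t)$ is bounded, and hence so is $\phi(R(n))/\phi(R(t))\le R(n)/R(t)$. Now apply (1). ∎

For example, let $\phi(v)=v/(1+\log v)^\kappa$ for large $v$, with $\kappa\ge1$, and put $\varsigma=1/(1+\kappa)$. For fixed $x$, Corollary 2 gives
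$$W(\delta_xP^n,\pi)=O\Big(n^{\kappa\varsigma}\exp\big(-((1+\kappa)n)^\varsigma\big)\Big).$$
This is the rate function obtained for total variation in [4]. Theorem A gives only $\exp(-\delta((1+\kappa)n)^\varsigma)$ for each $\delta<1$; see [6, Table 1].

### The general existence criterion

The next statement is [6, Theorem 1] with two hypotheses removed, namely $\sup_\Delta Q^{\ell-1}\mathcal V<\infty$ and $\int\mathcal V(x_0,y)P(x_0,dy)<\infty$.

**Proposition 3.** *Assume (C), and let $\mathcal V:E^2\to[1,\infty)$ be measurable with $Q\mathcal V\le\mathcal V-1+b\mathbf 1_\Delta$. Suppose there are $x_0\in E$, integers $n_k\uparrow\infty$, and a concave function $\psi:[0,\infty)\to[0,\infty)$ tending to infinity, such that*
$$\sup_k\int\psi(\mathcal V(x_0,y))\,P^{n_k}(x_0,dy)<\infty .$$
*Then $P$ has a unique invariant probability measure.*

*Proof.* The process $M_k=\mathcal V(Z_k)+k$ satisfies (5), and hence (6). Since $M_j\ge j$, inequality (3) with $m=\sqrt j$ gives, for $j\ge1$,
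$$Q^{j+\ell}d\le e^{-\gamma\sqrt j}+\frac{\mathcal V+b\sqrt j}{j}.$$
So $Q^nd\to0$ uniformly on each set $\{\mathcal V\le L\}$. By (2) and dominated convergence,
$$W(\mu P^n,\nu P^n)\to0\quad\text{for all }\mu,\nu. \tag{11}$$
This gives uniqueness.

Let $\nu_k=\delta_{x_0}P^{n_k}$. By Markov's inequality, $\sup_k\nu_k\{\mathcal V(x_0,\cdot)>L\}\to0$ as $L\to\infty$. Together with (2) and the uniform convergence above, this shows that
$$a_n:=\sup_kW(\delta_{x_0}P^n,\nu_kP^n)\to0 .$$
Since $\nu_kP^{n_i}=\nu_iP^{n_k}$, we have $W(\nu_i,\nu_k)\le a_{n_i}+a_{n_k}$. So $\nu_k$ converges to some $\pi$. Finally, (11) applied to $\delta_{x_0}$ and $\delta_{x_0}P$ gives $W(\nu_k,\nu_kP)\to0$, whence $\pi P=\pi$. ∎

## 4. Comparison and credit

The table shows what replaces each part of the proof in [6, Sections 4.1–4.3 and Appendix B].

| Task | In [6] | Here |
|---|---|---|
| Use the $\ell$-step contraction | Return times spaced $\ell$ apart, optional stopping, and a lemma from [8] | The average $\bar d$ |
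| Control the visits to $\Delta$ | A sequence of drift conditions, the comparison theorem, a calculus of subgeometric rate functions, and two separate tail bounds for the $m$-th return time | Inequality (5), summed |
| Construct $\pi$ and pass to it | A separate existence theorem, then the moment bound, then a truncation of $\pi$ | The limit (10) |
| Obtain (i) and (ii) | Two separate estimates | One choice of $t$ in (1) |

Several ingredients are classical.

* Splitting according to the number of visits to a coupling set is standard; see [8, 10] and [6]. For $\ell=1$, the supermartingale in Step 1 is also standard; I recall it from [5, Chapter 20].
* The functions $R(H(v)+s)$ and their concavity come from [4, Proposition 2.1].
* For linear $\phi$, and without the positive part, $M_k$ takes the form $A^kB^{-N_k}U(Z_k)$ with constants $A,B$. This is the type of supermartingale used for geometric ergodicity in Rosenthal's account [10].
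* Cesàro averaging is the Krylov–Bogolyubov device. The truncation used for the moment bound is standard; compare [1, Lemma 4.1].

What I have not seen elsewhere is the clock $\max(k-cN_k,0)$, which carries Rosenthal's argument over to concave drift, and the use of $\bar d$ to reduce (C) to a one-step inequality. To my knowledge, the bound (1) and Corollary 2 are also new.
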